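\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The leading finite-coupling correction to the drag force in the $\mathcal N=4$ plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading finite-coupling correction to the drag force on a heavy quark in the planar $\mathcal N=4$ Super Yang-Mills plasma is calculated at every velocity. It comes from one-loop fluctuations of the trailing string, and it exceeds the known curvature correction by a factor of order $\lambda$. The relative correction is shown to be independent of the velocity:
$F_{drag}=-\frac{\pi}{2}T^2\frac{v}{\sqrt{1-v^2}}\,[\sqrt\lambda+c+O(\lambda^{-1/2})]$.
The constant is given exactly by two ordinary differential equations, and its value is $c\simeq-3.627$. The diffusion coefficient follows at the same order. As a test, the method is applied to the hyperbolic black hole, where it reproduces the one-loop term of an exact gauge theory result.
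\end{abstract}

\maketitle

\section{Introduction}

Heavy quarks are among the best probes of the strongly-coupled plasma made in heavy ion collisions. In the AdS/CFT correspondence \cite{Maldacena}, a moving quark is the end point of a string that trails into a black brane. At infinite $N$ and large 't Hooft coupling $\lambda=g_{YM}^2N$ the string is classical. It determines the drag force \cite{Herzog,Gubser}, the momentum broadening \cite{CT,GubserFluct,CT2} and the whole distribution of momentum transfer \cite{RSW} in $\mathcal N=4$ Super Yang-Mills (SYM) theory.

Finite-coupling corrections to the drag force have so far been calculated by placing the classical string in a corrected geometry. Bitaghsir Fadafan \cite{Fadafan} treated general $R^2$ terms and Gauss-Bonnet gravity. As stressed there, that calculation makes no prediction for $\mathcal N=4$ SYM, whose dual has no $R^2$ term. V\'azquez-Poritz \cite{VP} obtained the Gauss-Bonnet result independently and studied the $R^4$ term, which has relative order $\lambda^{-3/2}$. Later work includes cubic curvature terms \cite{Fadafan2} and charged plasmas with flavor \cite{Pokhrel}.

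The largest correction has a different origin. Quantum fluctuations of the string contribute at relative order $\lambda^{-1/2}$, as noted by Hou, Liu and Ren \cite{HLR}, who derived the one-loop determinants in the black brane. Such terms have been calculated for the quark-antiquark potential \cite{Chu} and for the jet quenching parameter \cite{Zhang}. For the drag force, Noronha, Gyulassy and Torrieri \cite{NGT} wrote the correction as $\kappa_1(v)/\sqrt\lambda$ with an unknown function $\kappa_1(v)$. They estimated it by the value $-1.33$ that belongs to the vacuum potential. To our knowledge $\kappa_1(v)$ has not been calculated at any velocity.

In this paper we calculate it for all $v<1$. With $\gamma=1/\sqrt{1-v^2}$, the result is
\begin{equation}
F_{drag}=-\frac{\pi}{2}\,T^2\gamma v\left[\sqrt\lambda+c+O(\lambda^{-1/2})\right],
\qquad c\simeq-3.627 .
\label{main}
\end{equation}
Thus $\kappa_1(v)=c$ is a constant, and finite coupling lowers the drag. The exact expression for $c$ is (\ref{cexact}). No determinant has to be evaluated, because the correction turns out to be fixed by the trace of the world-sheet stress tensor at the world-sheet horizon.

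Section II describes the string and its fluctuations. The horizon formula is derived in Section III and evaluated in Section IV. Section V gives the diffusion coefficient. In Section VI we test the formula against an exact result and combine it with the Gauss-Bonnet correction.

\section{Set up}

We set the AdS radius to one and treat the quark as an external source. The background is
\begin{equation}
ds^2=r^2\left(-f\,dt^2+d\vec x^{\,2}\right)+\frac{dr^2}{r^2f}+d\Omega_5^2,
\qquad f=1-\frac{r_0^4}{r^4},\qquad r_0=\pi T,
\label{metric}
\end{equation}
and the string tension is $T_0=\sqrt\lambda/2\pi$. Use $(t,r)$ as world-sheet coordinates and consider
\begin{equation}
x^1=vt+\xi(r),\qquad x^2=x^3=0,
\label{ansatz}
\end{equation}
at a fixed point of $S^5$. Let $g_{ab}$ be the induced metric, $k=\partial/\partial x^1$ and $k_a=k\cdot\partial_aX$. Then
\begin{equation}
-g=1-\frac{v^2}{f}+r^4f\xi'^2,\qquad
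\Pi(r)\equiv\sqrt{-g}\,k^r=\frac{r^4f\xi'}{\sqrt{-g}} .
\label{Pi}
\end{equation}
At the critical radius $r_c=\sqrt\gamma\,r_0$ one has $f=v^2$, and $\xi'$ cancels:
\begin{equation}
\Pi(r_c)=v\,r_c^2=\pi^2T^2\gamma v .
\label{Pic}
\end{equation}
This holds for every smooth profile with $\xi'(r_c)>0$, whether or not it solves the classical equation of motion.

The classical equation makes $\Pi$ constant, which gives $\xi'=vr_0^2/(r^4-r_0^4)$ and $\sqrt{-g}=1/\gamma$ \cite{Herzog,Gubser}. In the coordinates $\rho=r/r_c$ and $\tau=(r_c/\gamma)(t+\int dr\,g_{tr}/g_{tt})$, the induced metric and its scalar curvature are
\begin{equation}
ds_2^2=-H\,d\tau^2+\frac{d\rho^2}{H},\qquad H=\rho^2-\rho^{-2},\qquad R=-2+6\rho^{-4}.
\label{ws}
\end{equation}
This is a two-dimensional black hole with horizon at $\rho=1$. As in \cite{GubserFluct,CT2}, the fluctuations are in the stationary state that is regular at this horizon. This is the Hartle-Hawking state, defined by the smooth Euclidean continuation of (\ref{ws}).

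We use the following result of \cite{HLR}, which extends \cite{DGT}. Take a classical world-sheet in (\ref{metric}) that lies at a point of $S^5$ and has vanishing normal connection. Its quadratic Green-Schwarz action describes the eight normal displacements, governed by the second variation of the area, and eight two-dimensional Majorana fermions of unit mass.

Our world-sheet lies in the totally geodesic subspace spanned by $(t,x^1,r)$. Let $n_1$ be its normal in this subspace, and let $n_2,n_3$ point along $x^2,x^3$. Reflections of $x^2$ and $x^3$ show that the normal connection vanishes and that the displacements $\phi_i$ along $n_i$ do not mix. Their squared masses are
\begin{equation}
M_i=-g^{ab}\,\mathrm{Riem}(n_i,\partial_aX,n_i,\partial_bX)-K_{i\,ab}K_i^{ab},
\end{equation}
where $K_{i\,ab}$ is the extrinsic curvature, which is nonzero only for $i=1$. The five-dimensional Ricci tensor is $-4$ times the metric, so the Gauss equation gives $M_1+M_2+M_3=8+R$. The five displacements along $S^5$ are massless. With $M\equiv M_2=M_3$, the Euclidean one-loop action is
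\begin{align}
W={}&\log\det(-\nabla^2+M)+\tfrac12\log\det(-\nabla^2+8+R-2M)\nonumber\\
&+\tfrac52\log\det(-\nabla^2)-2\log\det(-\mathcal D^2+1).
\label{W}
\end{align}
Here $\mathcal D$ is the two-component Dirac operator, with $-\mathcal D^2=-\nabla^2+R/4$.

A translation along $x^2$ is a zero mode $\phi_2\propto\rho$. On the trailing string it follows that
\begin{equation}
M=\frac{\nabla^2\rho}{\rho}=2+2\rho^{-4},\qquad 8+R-2M=M .
\label{masses}
\end{equation}
The three massive bosons therefore obey one and the same equation, in which $v$ does not appear, in agreement with \cite{GubserFluct}.

We quantize the string with the standard prescription \cite{DGT,GT}. All fields are normalizable at the boundary, all determinants have the same proper-time cutoff $s_0$ in the induced metric, and no finite counterterm is added. The remaining divergence of $W$ is proportional to the Euler number and does not affect the equations of motion.

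\section{Drag force with the effect of world-sheet fluctuations}

We now let (\ref{ansatz}) be the mean position of the quantum string, so that $\langle\phi_i\rangle=0$. Its effective action is
\begin{equation}
\Gamma=-T_0\int d^2\sigma\sqrt{-g}+\Gamma_1+O(T_0^{-1}).
\end{equation}
The variation $\delta\Gamma_1$ is the expectation value of the variation of the quadratic action, and it is obtained from $-\delta W$ by continuation. To our order it may be evaluated on the classical string.

The momentum current is defined by the variation $\delta x^1=\epsilon(t,r)$, under which $\delta\Gamma=\int\sqrt{-g}\,J^a\partial_a\epsilon$. It is conserved. In a stationary state the flux
\begin{equation}
P=-\sqrt{-g}\,J^r
\end{equation}
is therefore independent of $r$, and $F_{drag}=-P$.

This variation keeps the string in the $(t,x^1,r)$ subspace, so it generates no normal connection. It changes (\ref{W}) only through $\delta M$ and $\delta g_{ab}=k_a\partial_b\epsilon+k_b\partial_a\epsilon$:
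\begin{equation}
\delta\Gamma_1=\frac12\int d^2\sigma\sqrt{-g}\left[\Theta^{ab}\delta g_{ab}
-\langle\phi_2^2+\phi_3^2-2\phi_1^2\rangle\,\delta M\right].
\label{dGamma}
\end{equation}
Here $\Theta^{ab}$ is the stress tensor of (\ref{W}) at fixed $M$. It includes the variation of $R$ in the mass of $\phi_1$. By (\ref{masses}) the three $\langle\phi_i^2\rangle$ are equal, and the second term vanishes. Hence
\begin{equation}
J^a=\left(-T_0\,g^{ab}+\Theta^{ab}\right)k_b .
\end{equation}
The state is invariant under $\tau\to-\tau$, so $\Theta^a{}_b$ is diagonal in the coordinates (\ref{ws}). This gives
\begin{equation}
P=\left[T_0-\Theta^\rho{}_\rho(r)\right]\Pi(r).
\label{flux}
\end{equation}

We evaluate the flux at $r_c$. In the Euclidean geometry this point is the fixed point of a rotation, so $\Theta^\rho{}_\rho=\frac12\Theta$ there, with $\Theta\equiv\Theta^a{}_a$. Using (\ref{Pic}) for the corrected profile, we find
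\begin{equation}
P=\left(T_0-\tfrac12\Theta\big|_{\rho=1}\right)v\,r_c^2 .
\label{horizon}
\end{equation}
This is (\ref{main}) with
\begin{equation}
c=-\pi\,\Theta\big|_{\rho=1}.
\label{cTheta}
\end{equation}
Neither (\ref{ws}) nor (\ref{masses}) contains the velocity, so $c$ is independent of $v$.

A smooth corrected profile with this flux does exist. From (\ref{Pi}), $\partial\Pi/\partial\xi'=\gamma(r^4-r_c^4)$ on the classical string, so (\ref{flux}) is solved by
\begin{equation}
\delta\xi'=\frac{v\,r_0^2}{T_0}\;
\frac{\Theta^\rho{}_\rho(r)-\Theta^\rho{}_\rho(r_c)}{r^4-r_c^4}.
\end{equation}
This is regular at $r_c$, and any other value of $P$ would produce a pole there. It falls off as $r^{-4}$, because the world-sheet is asymptotically $AdS_2$.

The result does not depend on how (\ref{W}) is extended away from classical world-sheets. Another choice of gauge or of fluctuation variables adds a term $\int Y\,\delta S_{cl}/\delta x^1$ to the quadratic action, with $Y$ bilinear in the fluctuations. This shifts the mean profile by $\langle Y\rangle(r)$, and (\ref{Pic}) is insensitive to such a shift. An improvement term $\varepsilon^{ab}\partial_bY$ in the current adds $\partial_t\langle Y\rangle=0$ to the flux.

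It remains to find the trace. Under $\delta g_{ab}=2\omega g_{ab}$ one has $\delta W=-\int\sqrt g\,\omega\,\Theta$. Consider first one scalar with a fixed squared mass $U$ and heat kernel $\mathcal K(s)$. Varying $-\frac12\int_{s_0}^\infty\frac{ds}{s}\mathrm{Tr}\,\mathcal K(s)$ with $\delta\nabla^2=-2\omega\nabla^2$ gives the contribution
\begin{equation}
\mathcal K(s_0)-U\,G=\frac1{4\pi}\left(\frac1{s_0}+\frac R6-U\right)-U\,G,
\qquad G=\int_{s_0}^\infty ds\,\mathcal K(s),
\end{equation}
where the kernels are taken at coincident points. Write $G_B=\langle\phi_i^2\rangle$ for the value of $G$ for one massive boson. The variation $\delta R=-2\omega R-2\nabla^2\omega$ in the mass of $\phi_1$ adds $(R+\nabla^2)G_B$. The eight bosons together give
\begin{equation}
\Theta_B=\frac1{4\pi}\left(\frac8{s_0}+\frac{8R}6-8-R\right)-(8+R)\,G_B+(R+\nabla^2)\,G_B .
\end{equation}

The Dirac operator transforms as $\mathcal D\to e^{-3\omega/2}\mathcal De^{\omega/2}$, so $\delta\mathcal D^2$ acts as $-2\omega\mathcal D^2$ inside the trace. Define $G_F$ like $G$, using half the spinor trace of the heat kernel of $-\mathcal D^2+1$. Then
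\begin{equation}
\Theta_F=-\frac8{4\pi}\left(\frac1{s_0}+\frac R6-\frac R4-1\right)+8\,G_F .
\end{equation}
The sum is
\begin{equation}
\Theta=\frac R{4\pi}+8\,(G_F-G_B)+\nabla^2G_B .
\label{trace}
\end{equation}
The power divergence has cancelled. The logarithmic divergences of $G_B$ and $G_F$ are the same constant, so (\ref{trace}) is finite.

The terms with $G_B$ can be checked in the static gauge for $v\to0$. There the Euclidean Nambu-Goto Lagrangian is $T_0[1+\frac12\mathrm{tr}Z+\frac18(\mathrm{tr}Z)^2-\frac14\mathrm{tr}Z^2+\dots]$, where $Z_{ab}$ is the contribution of the transverse coordinates to the induced metric. Contract two legs of the quartic vertex at the horizon, where $\langle Z_{ab}\rangle\propto g_{ab}$. In the kinetic term of $x^1$ the other seven bosons drop out. The field $x^1$ itself shifts $T_0$ by $-\langle(\partial\phi_1)^2\rangle=4G_B-\frac12\nabla^2G_B$, up to local terms. This agrees with $-\Theta/2$.

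\section{The one-loop coefficient}

Only the lowest Matsubara modes contribute to local quantities at a Euclidean horizon, as Candelas observed for the Schwarzschild black hole \cite{Candelas}. We use this idea to evaluate (\ref{trace}).

The Euclidean world-sheet has the metric $d\ell^2+a^2d\theta^2$, where $a=\sqrt H/2$, the angle $\theta$ has period $2\pi$, and $\ell$ is the distance from the horizon. It can also be written as $e^{2\Omega}|dz|^2$, with
\begin{equation}
\arg z=\theta,\qquad |z|^2=2y\,e^{2\arctan y},\qquad y=\frac{\rho-1}{\rho+1},
\qquad\frac{d\log|z|}{d\rho}=\frac2H .
\end{equation}
Near the horizon $\ell^2\simeq|z|^2\simeq\rho-1$ and $\Omega\simeq-|z|^2/2$. At the horizon $R=M=4$.

With the source at the horizon, the boson and fermion Green functions behave as $(-\log\ell+b_{B,F})/2\pi$. Their heat kernels have the same leading term at short times, so at the horizon
\begin{equation}
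G_F-G_B=\frac{b_F-b_B}{2\pi}.
\label{diff}
\end{equation}

\subsection{Bosons}

By rotational symmetry, the short-distance expansion of the Green function near the horizon is
\begin{equation}
2\pi G(z,z')=-\left(1+|z-z'|^2\right)\log|z-z'|+b_B+\alpha\left(|z|^2+|z'|^2\right)+\beta\,z\cdot z'+\dots
\label{Hadamard}
\end{equation}
The coefficient of $|z-z'|^2$ is $M/4=1$, and the omitted terms are of fourth order up to logarithms. The field equation at $z'=0$ gives $\alpha=b_B+1$.

The term of $G$ that is linear in $z'$ is the normalizable solution with angular dependence $\cos\theta$. We write its radial part as $\rho\,\psi(\rho)/|z|$. Then $(-\nabla^2+M)\phi=0$ becomes
\begin{equation}
(\rho^4-1)\psi''+4\rho^2(\rho-1)\psi'-4\rho\,\psi=0,\qquad\psi(1)=1,\quad\psi(\infty)=0 .
\label{psi}
\end{equation}
Expanding (\ref{Hadamard}) in $z'$ gives $\rho\,\psi=1+|z|^2(\log|z|^2+1+\beta)+\dots$, and so
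\begin{equation}
\psi'=\log(\rho-1)+1+\beta+o(1).
\label{psinear}
\end{equation}

The geodesic distance between nearby points is $e^\Omega|z-z'|$. Up to a constant, therefore, $2\pi G_B=(2\alpha+\beta)|z|^2+\Omega+\dots$, and at the horizon
\begin{equation}
\pi\nabla^2G_B=4b_B+2\beta+3 .
\label{lap}
\end{equation}

\subsection{Fermions}

A source at the horizon excites only the Matsubara modes $\pm\frac12$. They have a common radial function $h(\ell)$, which obeys
\begin{equation}
\left(\partial_\ell+\frac1{2a}\right)\left(\partial_\ell-\frac1{2a}\right)\sqrt a\,h=\sqrt a\,h .
\end{equation}
Since $\partial_\ell\log|z|=1/a$, this is solved by $2\pi h=-\partial_\ell\chi/\sqrt{a|z|}$, provided that $\partial_\ell^2\chi-a^{-1}\partial_\ell\chi=\chi$. In terms of $\rho$,
\begin{equation}
\rho(\rho^4-1)\chi''+(\rho^4-2\rho^3+1)\chi'-\rho^3\chi=0,\qquad\chi(1)=1,\quad\chi(\infty)=0 .
\label{chi}
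\end{equation}
Near the horizon $2\pi h\simeq-2\chi'$. The condition $\chi(1)=1$ gives the logarithm of $h$ its correct coefficient, and
\begin{equation}
\chi'=\tfrac14\log(\rho-1)-\tfrac12b_F+o(1).
\label{chinear}
\end{equation}

\subsection{The value of the coefficient}

Insert (\ref{diff}) and (\ref{lap}) in (\ref{trace}). The constant $b_B$ cancels, and (\ref{cTheta}) becomes $c=-4-4b_F-2\beta$. By (\ref{psinear}) and (\ref{chinear}),
\begin{equation}
c=-2+\lim_{\rho\to1}\left[\,8\chi'(\rho)-2\psi'(\rho)\,\right].
\label{cexact}
\end{equation}
Together with (\ref{psi}) and (\ref{chi}), this is the exact one-loop coefficient.

To obtain its value we match two convergent series. The functions $\Phi=\psi$ and $\Phi=(1-y)\chi$ both satisfy an equation of the form
\begin{equation}
y(1-y^4)\,\Phi_{yy}+y\,p(y)\,\Phi_y-q(y)\,\Phi=0,
\end{equation}
with
\begin{align}
p_B&=4y+4y^2, & q_B&=2(1+y)^2,\nonumber\\
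p_F&=-1+3y+y^2+y^3, & q_F&=\tfrac12\left(1+6y+3y^2+2y^3\right).
\end{align}
The Frobenius solution with $\Phi(0)=1$ is $\Phi=B(y)+q(0)A(y)(\log y+\Delta)$, where $\Delta$ is a constant and
\begin{align}
A_B&=y+y^2+\tfrac13y^3-\tfrac49y^4+\dots, &
B_B&=1-y^2-\tfrac{17}9y^3-\tfrac{43}{54}y^4+\dots,\nonumber\\
A_F&=y+\tfrac34y^2+\tfrac5{16}y^3-\tfrac7{128}y^4+\dots, &
B_F&=1+\tfrac{19}{16}y^2+\tfrac{41}{96}y^3-\tfrac{1801}{9216}y^4+\dots
\end{align}
These series converge for $|y|<1$. They give $\psi'\simeq\log y+\Delta_B+1$ and $4\chi'\simeq\log y+\Delta_F+3$, so
\begin{equation}
c=2+2\,(\Delta_F-\Delta_B).
\label{cDelta}
\end{equation}

The solutions that decay at infinity are proportional to series $\sum_ne_n\rho^{-n}$, convergent for $\rho>1$, with
\begin{align}
\psi:&\quad n(n-3)\,e_n=-4(n-2)\,e_{n-1}+(n-3)(n-4)\,e_{n-4}, && e_3=1,\nonumber\\
\chi:&\quad (n^2-1)\,e_n=-2(n-1)\,e_{n-1}+(n-2)(n-4)\,e_{n-4}, && e_1=1,
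\end{align}
and all lower coefficients zero. We match at $\rho=2$, that is at $y=1/3$. There the terms of the two kinds of series fall off like $2^{-n}$ and $3^{-n}$, and the sums can be done by hand. Twenty-two terms of the series at infinity give $-\rho\psi'/\psi=2.25619$ and $-\rho\chi'/\chi=0.73733$. These numbers fix $\mu=-y\Phi_y/\Phi$, and then
\begin{equation}
\Delta=\log3-\frac{yB_y+q(0)A+\mu B}{q(0)\,(yA_y+\mu A)} .
\end{equation}
Thirteen terms of the series at the horizon give the following values.
\begin{center}
\begin{tabular}{l|cccccc}
 & $A$ & $yA_y$ & $B$ & $yB_y$ & $\mu$ & $\Delta$\\ \hline
bosons & \ 0.44964\ & \ 0.56278\ & \ 0.81434\ & \ $-0.44438$\ & \ 1.69214\ & \ $0.4062$\\
fermions\ & \ 0.42709\ & \ 0.52969\ & \ 1.14459\ & \ $0.29806$\ & \ 1.05300\ & \ $-2.4073$
\end{tabular}
\end{center}

The table can be checked with the Wronskian $A_yB-AB_y-q(0)A^2/y$. It must equal $(1-y)^2e^{2\arctan y}/(1+y^2)$ for the bosons and $(1-y^2)e^{\arctan y}/\sqrt{1+y^2}$ for the fermions. The table and these closed forms both give $0.7613$ and $1.1633$. Finally, (\ref{cDelta}) yields
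\begin{equation}
c\simeq-3.627 .
\end{equation}

\section{One-loop correction to the diffusion coefficient of a heavy quark}

For a quark of large mass $m$ and momentum $p=m\gamma v$, equation (\ref{main}) reads $dp/dt=-p/t_D$, with
\begin{equation}
t_D=\frac{2m}{\pi T^2\sqrt\lambda}\left(1+\frac{3.627}{\sqrt\lambda}+O(\lambda^{-1})\right).
\end{equation}
The relaxation time thus remains independent of the momentum at one loop. For a non-relativistic quark, the Einstein relations $D=Tt_D/m$ and $\kappa=2T^2/D$ give the spatial and momentum diffusion coefficients,
\begin{equation}
D=\frac{2}{\pi T\sqrt\lambda}\left(1+\frac{3.627}{\sqrt\lambda}+O(\lambda^{-1})\right),\qquad
\kappa=\pi T^3\left(\sqrt\lambda-3.627+O(\lambda^{-1/2})\right).
\end{equation}
The leading terms are those of \cite{Herzog,CT}.

The correction is large. At $\lambda=30$, the coupling favored in \cite{NGT}, it is $-66\%$ of the classical drag. The estimate used in that work gives $-24\%$, and the $R^4$ term found there is below $1\%$ for a fast quark. At such couplings the classical formula is therefore not under quantitative control, and the two terms in (\ref{main}) should not be read as an accurate value either. We have not calculated the two-loop term, which needs a further subtraction prescription even in the vacuum \cite{BKT}.

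\section{Hyperbolic and Gauss-Bonnet backgrounds}

Equations (\ref{horizon}) and (\ref{trace}) can be tested in a plasma whose friction coefficient is known at all couplings. Consider $\mathcal N=4$ SYM on the unit hyperbolic space $H_3$ at $T=1/2\pi$. The dual geometry is
\begin{equation}
ds^2=-(r^2-1)\,dt^2+\frac{dr^2}{r^2-1}+r^2dH_3^2+d\Omega_5^2 .
\end{equation}
Let the quark move slowly along a geodesic with arc length $x^1$. The $(t,x^1,r)$ subspace then has the form (\ref{metric}) with $f=1-1/r^2$. The bulk is locally $AdS_5$, so $M=2$ identically and $\delta M=0$ in (\ref{dGamma}). The derivation of (\ref{horizon}) and (\ref{trace}) is otherwise unchanged.

To first order in $v$ we may set $r_c=1$ and evaluate $\Theta$ on the static string. Its world-sheet is $AdS_2$, so $R=-2$ and $G_B$ is constant. The scalar and spinor spectral densities on $AdS_2$ \cite{GT} give
\begin{equation}
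G_F-G_B=\int_0^\infty\frac{\nu\,d\nu}{2\pi}
\left[\frac{\coth\pi\nu}{\nu^2+1}-\frac{\tanh\pi\nu}{\nu^2+\frac94}\right]
=\frac{\Psi(2)-\Psi(1)-\frac12}{2\pi}=\frac1{4\pi},
\end{equation}
where $\Psi$ is the digamma function. Hence $\Theta=3/2\pi$ and
\begin{equation}
P=\frac v{2\pi}\left(\sqrt\lambda-\frac32\right).
\label{hyp}
\end{equation}

In the gauge theory, a static quark in this plasma is conformally equivalent to a uniformly accelerated quark in the vacuum. Its momentum diffusion coefficient is exactly $\kappa=16\pi^3\mathcal B\,T^3$ \cite{Fiol}, where the planar Bremsstrahlung function is \cite{Correa}
\begin{equation}
\mathcal B=\frac{\sqrt\lambda\,I_2(\sqrt\lambda)}{4\pi^2I_1(\sqrt\lambda)}
=\frac1{4\pi^2}\left(\sqrt\lambda-\frac32+\dots\right).
\end{equation}
The Einstein relation gives $P=\kappa v/2T=2\pi\mathcal Bv$. This agrees with (\ref{hyp}), including the one-loop term, and no parameter has been adjusted. In particular it confirms that the string tension receives no additional finite shift.

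We end with the relation to curvature-squared corrections. The string lies at one point of the internal space, so its quadratic action does not involve the curvature of that space. The constant $c$ is therefore unchanged when $S^5$ is replaced by any smooth Einstein space supported by five-form flux, with $\sqrt\lambda\equiv L^2/\alpha'$. If a Gauss-Bonnet term is added, the classical force is multiplied by \cite{Fadafan,VP}
\begin{equation}
\sqrt2\left[1-2\lambda_{GB}(1+v^2)+\sqrt{1-4\lambda_{GB}}\right]^{-1/2},
\end{equation}
with $L$ normalized as in those papers. The two effects add at first order:
\begin{equation}
F_{drag}=-\frac{\pi\sqrt\lambda}2\,T^2\gamma v
\left[1-\frac{3.627}{\sqrt\lambda}+\lambda_{GB}\left(1+\frac{v^2}2\right)
+O\!\left(\frac1\lambda,\ \frac{\lambda_{GB}}{\sqrt\lambda},\ \lambda_{GB}^2\right)\right].
\end{equation}
They can be told apart, because only the curvature term changes the dependence on the velocity. In $\mathcal N=4$ SYM that term is absent, and (\ref{main}) is the complete result at next-to-leading order.

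\end{document}
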